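# Kostka functions of G(r,1,n) and the enhanced variety of higher level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shoji expected the Kostka functions $\widetilde K^-_{\lambda\mu}$ of $G(r,1,n)$ to be intersection cohomology stalks on the enhanced variety of level $r$, and obtained this under an unproved hypothesis. We determine exactly the $\mu$ for which his formula holds for all $\lambda$. In particular, it holds for all $\lambda,\mu$ only when $n\le2$ or $r\le2$. We also prove a corrected geometric formula that is valid for all $n,r,\lambda,\mu$.

## 1. Introduction

Let $V$ be a vector space of dimension $n\ge1$ over $\mathbb k=\overline{\mathbb F}_q$, and let $\mathcal N$ be its nilpotent cone. For $r\ge2$, the unipotent enhanced variety of level $r$ is identified with $\mathcal X_r=\mathcal N\times V^{r-1}$. Cohomology has coefficients in $\mathbb K=\overline{\mathbb Q}_\ell$.

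For an $r$-partition $\lambda=(\lambda^{(1)};\dots;\lambda^{(r)})$ of $n$, put
$$n(\lambda)=\sum_{i,j}(j-1)\lambda^{(i)}_j,\qquad b(\lambda)=\sum_i(i-1)|\lambda^{(i)}|,\qquad a(\lambda)=r\,n(\lambda)+b(\lambda).$$
Its *size* is $m=(|\lambda^{(1)}|,\dots,|\lambda^{(r)}|)$, and $V_\lambda$ is the corresponding irreducible representation of $S_m=\prod S_{m_i}$. The dominance order compares the partial sums of $\lambda^{(1)}_1,\dots,\lambda^{(r)}_1,\lambda^{(1)}_2,\dots$.

Let $\overline X_\lambda$ be the set of $(x,v_1,\dots,v_{r-1})$ that admit an $x$-stable flag $0=W_0\subset\dots\subset W_r=V$ with $\dim W_i/W_{i-1}=m_i$, $v_i\in W_i$, and $x$ of Jordan type $\le\lambda^{(i)}$ on $W_i/W_{i-1}$. This is the closure of Shoji's piece $X_\lambda$ (see [S4, 2.5]). Let $\mathrm{IC}_\lambda$ be its intersection complex, starting in degree $0$.

Write $\mu^{\le i}=\mu^{(1)}+\dots+\mu^{(i)}$, define $\mu^{>i}$ similarly, and put $\mu[i]=(\mu^{\le i};\mu^{>i})$. Shoji's point $z_\mu$ is given by a basis $u_{j,k}$ $(1\le k\le\mu^{\le r}_j)$ of $V$ and
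$$xu_{j,k}=u_{j,k-1},\qquad u_{j,0}=0,\qquad v_i=\sum_j u_{j,\mu_j^{\le i}}.$$
For $r=2$ these points represent the $GL(V)$-orbits, and a pair in the orbit of $z_\mu$ is said to have *type* $\mu$. The formula sought in [S3] is
$$\widetilde K^-_{\lambda\mu}(t)=t^{a(\lambda)}\sum_k\dim\mathcal H^{2k}_{z_\mu}(\mathrm{IC}_\lambda)\,t^{rk}.\tag{1}$$

### Previous results

Formula (1) is due to Lusztig [L] for $r=1$ and to Achar–Henderson [AH] for $r=2$. For $r\ge3$, Shoji derives it from his orthogonality relations under a hypothesis "(A)" [S3, Theorem 6.7]. He obtains it without that hypothesis when $n\le2$, or when $\mu^{(1)}=\dots=\mu^{(r-2)}=\emptyset$ [S3, Propositions 6.8, 6.9].

The later work that I know of gives other interpretations of these functions and does not decide (1). A coherent-sheaf realization, polynomiality and positivity are proved in [FI, H, S5]. Kato [K], using [FKM], realizes the functions through affine Demazure modules.

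### New results

Let $\mathcal B$ be the variety of complete flags $F$ in $V$, and let $\mathcal B_x$ be the Springer fibre. For $z=(x,v_1,\dots,v_{r-1})$ and $p_i=m_1+\dots+m_i$, put
$$\mathcal B^p_{x,v}=\{F\in\mathcal B_x: v\in F_p\},\qquad \mathcal B_z^m=\bigcap_{i<r}\mathcal B^{p_i}_{x,v_i}.$$
The stalks in (1) are the multiplicity spaces of the $S_m$-module $H^*(\mathcal B^m_{z_\mu})$ (Lemma 4). We replace the cohomology of this intersection by a tensor product of cohomology rings:
$$T_z^m=H^*(\mathcal B^{p_1}_{x,v_1})\otimes_{H^*(\mathcal B)}\cdots\otimes_{H^*(\mathcal B)}H^*(\mathcal B^{p_{r-1}}_{x,v_{r-1}}).$$
We will show that each factor is a quotient of $H^*(\mathcal B)$ by an $S_m$-stable ideal. So $T^m_z$ is a graded $S_m$-module.

**Theorem A.** *Let $\lambda,\mu$ be any $r$-partitions of $n$, with $\lambda$ of size $m$. Let $z$ be any point such that $(x,v_i)$ has type $\mu[i]$ for every $i$, for example $z=z_\mu$. Then*
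$$\widetilde K^-_{\lambda\mu}(t)=t^{b(\lambda)}\sum_k\dim\operatorname{Hom}_{S_m}\bigl(V_\lambda,(T_z^m)^{2k}\bigr)\,t^{rk}.$$

Call $\mu$ *telescopic* if, whenever $i<j\le r-1$, every column of $\mu^{(i)}$ is at most as long as every column of $\mu^{(j)}$. There is no condition on $\mu^{(r)}$.

**Theorem B.** *The following are equivalent.*

(a) *$\mu$ is telescopic.*

(b) *The natural map $T^m_{z_\mu}\to H^*(\mathcal B^m_{z_\mu})$ is an isomorphism for every $m$.*

(c) *Formula (1) holds for every $\lambda$.*

(d) *There is a point $z\in\mathcal X_r$ such that, for every $\lambda$, $z\in\overline X_\lambda$ if and only if $\widetilde K^-_{\lambda\mu}\neq0$.*

*When these hold, the odd stalks of every $\mathrm{IC}_\lambda$ vanish on the orbit of $z_\mu$. At its $\mathbb F_q$-points, Frobenius acts on $\mathcal H^{2k}(\mathrm{IC}_\lambda)$ by $q^k$.*

So both conclusions of [S3, Theorem 6.7] hold unconditionally for telescopic $\mu$. This includes all the cases listed above. For any other $\mu$, part (d) shows that no change of base point can repair (1).

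Every $\mu$ is telescopic when $n\le2$ or $r=2$, while $(1^{n-1};1;\emptyset;\dots;\emptyset)$ is not when $n,r\ge3$. Hence **(1) holds for all $\lambda,\mu$ if and only if $n\le2$ or $r\le2$.** We do not treat the functions $K^+$.

**Example.** Take $n=r=3$, $\mu=(1^2;1;\emptyset)$ and $\lambda=(1;1;1)$. Then $v_1=u_{1,1}+u_{2,1}$ and $v_2=u_{1,2}+u_{2,1}$. The varieties $\mathcal B^1_{x,v_1}$ and $\mathcal B^2_{x,v_2}$ are two different points, so the right side of (1) is $0$. On the other hand $T^m_z=\mathbb K$, and Theorem A gives $t^3$. This is the value tabulated in [S3, 7.4].

The proofs identify the homology of fibres with Demazure modules. The passage from Springer representations to $\mathfrak{gl}_M$-modules follows the idea of Ginzburg and Braverman–Gaitsgory [BG]. We do not use the orthogonality relations of [S3], for the reason given in §6.

## 2. Demazure modules

### 2.1. Compositions

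Fix $M\ge2$, and let $\mathcal Q_M$ be the set of $\eta\in\mathbb Z_{\ge0}^M$ with sum $n$. Put
$$J_\eta=\{a+Mk:1\le a\le M,\ 0\le k<\eta_a\}.$$
For $J\subset\mathbb Z_{>0}$ let $c_J(j)=|J\cap[1,j]|$, and write $c_\eta=c_{J_\eta}$. Define $\gamma\ge\eta$ to mean $c_\gamma\ge c_\eta$ pointwise.

Sorting the entries $a,a+1$ changes $c(j)$ only for $j\equiv a \pmod M$. The new value is $\max(c(j-1),c(j+1)-1)$ for increasing order, and $\min(c(j-1)+1,c(j+1))$ for decreasing order. So both sortings preserve $\le$.

Choose $0=M_0<\dots<M_r=M$, and call the intervals $(M_{i-1},M_i]$ *blocks*. Let $\kappa(\gamma)$ be the $r$-partition whose $i$-th component has as its column lengths the entries of $\gamma$ in block $i$. If $M_i-M_{i-1}\ge\mu_1^{(i)}$ for all $i$, let $\eta(\mu)$ be the composition that is weakly increasing on each block and has $\kappa(\eta(\mu))=\mu$. Then
$$\gamma\ge\gamma'\Rightarrow\kappa(\gamma)\ge\kappa(\gamma'),\qquad\quad \gamma\ge\eta(\mu)\iff\kappa(\gamma)\ge\mu.\tag{2}$$
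Indeed, the values of $c_\gamma$ at the points $Mk+M_i$ are the partial sums that define dominance. Between consecutive such points $j_0,j_1$ we have $c_\gamma(j)\ge\max(c_\gamma(j_0),c_\gamma(j_1)-j_1+j)$, with equality if $\gamma$ is weakly increasing on blocks.

### 2.2. The wedge model

Let $U=\mathbb K^M\otimes\mathbb K[\zeta]$, with basis $f_{a+Mk}=e_a\zeta^k/k!$, and let $y=d/d\zeta$. The Iwahori Lie algebra $\mathfrak I$ is spanned by the operators $E_{ab}y^k$ with $k\ge1$, or with $k=0$ and $a\le b$. Equivalently, it is spanned by the operators $T_{a,d}$ ($a\in\mathbb Z/M$, $d\ge0$) that send $f_j$ to $f_{j-d}$ if $j\equiv a$ and $j>d$, and to $0$ otherwise. Put
$$f_\eta=\bigwedge_{j\in J_\eta}f_j,\qquad D_\eta=\mathcal U(\mathfrak I)f_\eta\subset\Lambda^nU.$$
Let $\chi_\eta$ be the character of $D_\eta$, in which $e_a\zeta^k$ counts as $\xi_a\tau^k$.

These are Demazure modules. Wedging with $f_0\wedge f_{-1}\wedge\cdots$ embeds $\Lambda^nU$ in the fermionic Fock space. There $f_n\wedge f_{n-1}\wedge\cdots$ generates a level one integrable $\widehat{\mathfrak{sl}}_M$-module, whose extremal vectors in $\Lambda^nU$ are exactly the $f_\eta$. The additional operators $1\otimes y^k$ $(k\ge1)$ are central in $\mathfrak I$ and kill $f_\eta$.

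For $1\le a<M$, let $\mathfrak s_a\cong\mathfrak{sl}_2$ be generated by $E_{a,a+1}$ and $E_{a+1,a}$. Let $s_a$ be the transposition, and put $\pi_ag=(\xi_ag-\xi_{a+1}s_ag)/(\xi_a-\xi_{a+1})$. We use two standard facts.

**(D1)** If $\eta_a\ge\eta_{a+1}$, then $D_{s_a\eta}=\mathcal U(\mathfrak s_a)D_\eta$ and $\chi_{s_a\eta}=\pi_a\chi_\eta$. This is the Demazure character formula [Ka1].

**(D2)** An intersection of Demazure submodules is the sum of the Demazure submodules it contains. Indeed, the Demazure module of a Weyl group element $w$ is spanned by the global basis vectors whose Lakshmibai–Seshadri path has initial direction $\le w$ [Ka1, Ka2, Li].

Put $\Phi\eta=(\eta_M+1,\eta_1,\dots,\eta_{M-1})$, so that $J_{\Phi\eta}=\{1\}\cup(J_\eta+1)$. Let $\sigma f_j=f_{j+1}$. The injection $g\mapsto f_1\wedge\sigma g$ intertwines $T_{a,d}$ and $T_{a+1,d}$ for $d>0$. This gives the Knop–Sahi recursion (compare [Sa]):
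$$D_{\Phi\eta}=f_1\wedge\sigma D_\eta,\qquad\chi_{\Phi\eta}=\xi_1\,\chi_\eta(\xi_2,\dots,\xi_M,\tau\xi_1).\tag{3}$$
Every composition is reached from $0$ by $\Phi$ and by steps $\eta\mapsto s_a\eta$ with $\eta_a>\eta_{a+1}$.

The next lemma is a form of the known description of Bruhat order by containment of cores.

**Lemma 1.** *Every weight $\gamma\in\mathcal Q_M$ of $D_\eta$ satisfies $\gamma\ge\eta$, and the weight space of $\eta$ is $\mathbb Kf_\eta$. Moreover, $f_\gamma\in D_\eta$ if and only if $\gamma\ge\eta$.*

*Proof.* For $d>0$, the operator $T_{a,d}$ replaces a wedge monomial with index set $J$ by monomials with larger $c_J$. A monomial of weight $\gamma$ has $c_J\le c_\gamma$. This proves everything except "if".

For "if", induct along the steps above. If $\eta_a<\eta_{a+1}$ for some $a$, sort these two entries of $\gamma$ and $\eta$ decreasingly and use (D1). Otherwise $\eta_1>0$, hence $\gamma_1>0$. Then $\eta=\Phi\eta'$ and $\gamma=\Phi\gamma'$ with $\gamma'\ge\eta'$, and (3) applies. ∎

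Let $\eta[i]$ denote $\eta(\mu[i])$, formed with the two blocks $(0,M_i]$ and $(M_i,M]$.

**Lemma 2.** $D_{\eta(\mu)}=\bigcap_{i<r}D_{\eta[i]}$.

*Proof.* The columns of a sum of partitions are the columns of the summands. So by (2), $\gamma\ge\eta[i]$ means $\kappa(\gamma)[i]\ge\mu[i]$. These conditions for all $i$ say exactly that $\kappa(\gamma)\ge\mu$, that is, $\gamma\ge\eta(\mu)$. Now apply Lemma 1 and (D2). ∎

### 2.3. Kostka functions

Let $X_i$ be the sum of the $\xi_a$ in block $i$. Put $s_{\lambda'}=\prod_is_{(\lambda^{(i)})'}[X_i]$, where the prime denotes transposition. The link between Kostka functions and Demazure modules is due to Kato [K]. We prove the precise form we need, so that all conventions can be checked.

**Proposition 3.** *With $\tau=t^r$, and whenever $\eta(\mu)$ is defined,*
$$\chi_{\eta(\mu)}=\sum_\lambda t^{-b(\lambda)}\widetilde K^-_{\lambda\mu}(t)\,s_{\lambda'}.$$
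*Also, $\widetilde K^-_{\lambda\mu}\ne0$ if and only if $\lambda\ge\mu$.*

*Proof.* If $\eta_a=0$, setting $\xi_a=0$ in $\chi_\eta$ has the effect of deleting the entry $a$. This follows from the PBW theorem: let the $E_{ba}y^k$, which kill $f_\eta$, act first, and let the $E_{ab}y^k$ with $b\neq a$ act last. So we may assume that all blocks have size at least $n$. Call the right side $H_\mu$.

*Step 1: the definition.* Fix a total order $\preceq$ refining dominance. Let $\rho^\lambda$ be the irreducible character of $G(r,1,n)$ in which $\lambda^{(i)}$ is attached to $\delta^{i-1}$, where $\delta$ is the character of $\mathbb Z/r$ that defines the reflection representation. Up to a common nonzero factor, put
$$\Omega_{\lambda\kappa}=\sum_w\rho^\lambda(w)\overline{\rho^\kappa(w)}\big/\det(t-w).$$
By [S1, Theorem 5.4], the matrices $P^\pm=(\widetilde K^\pm_{\lambda\mu})$ are lower triangular with diagonal entries $t^{a(\lambda)}$, and $\Omega=P^-\Lambda\,{}^tP^+$ with $\Lambda$ diagonal.

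The symmetric algebra of the dual reflection representation is $(\bigoplus_{d\ge0}\delta^{-d})^{\otimes n}$. By Molien's formula, $\sum_\lambda\Omega_{\lambda\kappa}s_{\lambda'}$ is therefore a nonzero multiple of $\prod_is_{(\kappa^{(i)})'}[\sum_{d\ge0}t^{-d}X_{i-d}]$, in plethystic notation with indices mod $r$. Put
$$A_a=\frac{\xi_1+\dots+\xi_a+\tau^{-1}(\xi_{a+1}+\dots+\xi_M)}{1-\tau^{-1}}.$$
Substituting $t^{1-i}X_i$ for $X_i$ gives
$$G_\kappa:=\prod_is_{(\kappa^{(i)})'}[A_{M_i}]\ \in\ \operatorname{span}\{H_\nu:\nu\preceq\kappa\}.\tag{4}$$
All spans in this proof are over $\mathbb Q(t)$.

*Step 2: $\chi_\eta$ lies in the span of the $g_\gamma=\prod_ah_{\gamma_a}[A_a]$ with $\gamma\le\eta$.* We have $A_a=A_{a-1}+\xi_a$. Write $h_k=h_k[A_{a-1}]$ and $h'_k=h_k[A_a]$, so that $h_k=h_k'-\xi_ah'_{k-1}$. For $k\le l$, telescoping gives
$$h'_kh'_l=\sum_{s\ge0}\bigl(h_{k-s}h'_{l+s}-h_{l+s+1}h'_{k-s-1}\bigr).\tag{5}$$
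As a two-part composition, each pair of indices on the right is $\le(k,l)\le(l,k)$. Replacing any two entries of a composition by a smaller pair makes the composition smaller.

We induct using (D1) and (3). The operator $\pi_a$ changes only the factor $h_{\gamma_a}[A_a]$ of $g_\gamma$, into $h_{\gamma_a}[A_{a+1}]$. Since sorting preserves $\le$, identity (5) settles this step.

The substitution in (3) sends $A_a$ to $A_{a+1}$ for $a<M$, and $A_M$ to $\tau A_1$. Also $\xi_1h_k[A_1]=h_{k+1}[A_1]-\tau^{-k-1}h_{k+1}[A_M]$. So (3) sends $g_\gamma$ to a combination of $g^{(1)}_{\Phi\gamma}$ and $g^{(M)}_{\Phi\gamma}$, where
$$g^{(b)}_\beta=h_{\beta_1}[A_b]\prod_{a\ge2}h_{\beta_a}[A_a].$$
For $b\ge2$, (5) expresses $g_\beta^{(b)}$ through the $g^{(b-1)}_{\beta'}$ with $\beta'\le\beta$. Since $g^{(1)}_\beta=g_\beta$ and $\Phi$ preserves $\le$, the induction is complete.

*Step 3: symmetrization.* By (D1), $D_{\eta(\mu)}$ is stable under the block-diagonal Levi subalgebra. So $\chi_{\eta(\mu)}$ is fixed by the Weyl symmetrizer $\Pi$ of this Levi subalgebra. For $a$ in block $i$,
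$$\sum_kh_k[A_a]Z^k=\prod_{a<b\le M_i}(1-\xi_bZ)\,\sum_kh_k[A_{M_i}]Z^k.$$
Thus $g_\gamma$ is a combination, with block-symmetric coefficients, of monomials in which the $j$-th variable of each block has exponent less than $j$. The operator $\Pi$ kills every nonconstant such monomial, because adding the staircase produces a repeated exponent. Hence
$$\Pi g_\gamma=\prod_i\prod_{a\in\text{block }i}h_{\gamma_a}[A_{M_i}]\ \in\ \operatorname{span}\{G_\kappa:\kappa\le\kappa(\gamma)\}.$$
By Step 2, (2) and (4), $\chi_{\eta(\mu)}$ is a combination of the $H_\nu$ with $\nu\preceq\mu$.

On the other hand, each $f_{\eta(\lambda)}$ is a lowest weight vector for the Levi subalgebra, of degree $n(\lambda)$. By Lemma 1 and (2), $s_{\lambda'}$ occurs in $\chi_{\eta(\mu)}$ exactly when $\lambda\ge\mu$, and $s_{\mu'}$ has coefficient $\tau^{n(\mu)}$. Triangularity of $P^-$ now forces $\chi_{\eta(\mu)}=H_\mu$. ∎

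## 3. Homology of fibres and Theorem A

### 3.1. Springer actions

For $\alpha\in\mathcal Q_M$, let $\mathrm{pr}_\alpha$ be the projection from $\mathcal B_x$ to the variety of $x$-stable flags $W$ with $\dim W_a/W_{a-1}=\alpha_a$. The complex $R\mathrm{pr}_{\alpha*}\mathbb K$ is pulled back from the Springer sheaf of $\prod GL_{\alpha_a}$, so $S_\alpha$ acts on it. Hence $S_\alpha$ acts on $H^*(\mathrm{pr}_\alpha^{-1}Z)$ for closed $Z$, and in particular on $H^*(\mathcal B_z^\alpha)$ for $z\in\mathcal X_M$. We use the following standard facts [L, BM].

**(Sp1)** These actions are compatible, at the level of complexes, with refining $\alpha$ and with restriction to closed subsets. The map $\mathbb K[y_1,\dots,y_n]\to H^*(\mathcal B_z^\alpha)$, $y_k\mapsto c_1(F_k/F_{k-1})$, is equivariant.

**(Sp2)** In the Springer sheaf of $GL_d$, the multiplicity complex of $V_\nu$ is $\mathrm{IC}(\overline{\mathcal O}_\nu)[-2n(\nu)]$. In particular, the sign part is supported at $0$.

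The next lemma is [S2, Theorem 8.13]. We include a short proof.

**Lemma 4.** *For $z\in\mathcal X_r$ we have $H^k(\mathcal B^m_z)\cong\bigoplus_\lambda V_\lambda\otimes\mathcal H_z^{k-2n(\lambda)}(\mathrm{IC}_\lambda)$, where $\lambda$ runs over the $r$-partitions of size $m$.*

*Proof.* Let $\pi$ be the projection to $\mathcal X_r$ from the smooth variety $\widetilde X=\{(z,F):F\in\mathcal B_z^m\}$. The part of $\widetilde X\times_{\mathcal X_r}\widetilde X$ on which the flags $F,F'$ have relative position $w$ is irreducible, of dimension $n^2-n+\sum_{i<r}\dim(F_{p_i}\cap F'_{p_i})$. This is at most $\dim\widetilde X$, with equality exactly for $w\in S_m$. So $\pi$ is semismall and $\dim\operatorname{End}(R\pi_*\mathbb K)=|S_m|$.

The algebra $\mathbb KS_m$ acts faithfully on the stalk $H^*(\mathcal B)$ at $0$, so it is the whole endomorphism algebra. Each multiplicity complex is therefore a shifted simple perverse sheaf. By (Sp2), that of $V_\lambda$ is supported on $\overline X_\lambda$, starts in degree $2n(\lambda)$, and contains the constant sheaf of $\overline X_\lambda$ in that degree. So it is $\mathrm{IC}_\lambda[-2n(\lambda)]$. ∎

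### 3.2. Realizing Demazure modules

Write $H_*$ for the dual of $H^*$. Identify the graded dual of $\mathbb K[y_1,\dots,y_n]$ with $P=\mathbb K[\zeta_1,\dots,\zeta_n]$, where $y_k$ acts as $\partial/\partial\zeta_k$. By (Sp1) we get equivariant maps $H_*(\mathcal B^\alpha_z)\to P$.

For $\phi\in P$, let $[a_1\dots a_n|\phi]$ be the image in $\Lambda^nU$ of $e_{a_1}\otimes\dots\otimes e_{a_n}\otimes\phi\in U^{\otimes n}$. Write $[\alpha|\phi]$ when the word is $1^{\alpha_1}\cdots M^{\alpha_M}$. Let $\epsilon_\alpha$ be the sign idempotent of $S_\alpha$. Then $\phi\mapsto[\alpha|\phi]$ identifies $\epsilon_\alpha P$ with the weight space of $\alpha$. For $z\in\mathcal X_M$ we obtain
$$\iota_z:\ H(z)=\bigoplus_{\alpha\in\mathcal Q_M}\epsilon_\alpha H_*(\mathcal B_z^\alpha)\longrightarrow\Lambda^nU.$$
Say that $z$ **realizes** $\eta$ if $\iota_z$ is injective with image $D_\eta$.

By (Sp2), the map $\iota_z$ depends only on $x$ and on the varieties
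$$\mathcal S_z^\alpha=\{W:\ \dim W_a/W_{a-1}=\alpha_a,\ \ xW_a\subset W_{a-1},\ \ v_a\in W_a\}.\tag{6}$$
We will also use Young's rule. For $\lambda$ of size $m$, summing over the $\alpha$ with block sums $m$ gives
$$\sum_\alpha\dim(\epsilon_\alpha V_\lambda)\,\xi^\alpha=s_{\lambda'}.\tag{7}$$

**Proposition 5.** *Let $(x,v)$ have type $\nu$. Take two blocks $(0,M_1]$ and $(M_1,M]$ for which $\eta=\eta(\nu)$ is defined. Let $z\in\mathcal X_M$ have nilpotent part $x$, the vector $v$ in position $M_1$, and zero vectors elsewhere. Then $z$ realizes $\eta$.*

*Proof.* By [AH], in level two the odd stalks vanish and (1) holds. So Lemma 4, (7) and Proposition 3 give $\dim H(z)=\dim D_\eta$. It therefore suffices to show that the image of $\iota_z$ is $\mathfrak I$-stable and contains $f_\eta$.

*Stability.* Let $Y^p=\mathcal B^p_{x,v}$, and let $N^p\subset P$ be the image of $H_*(Y^p)$. It is stable under all $y_k$ and under $S_p\times S_{n-p}$. We claim that
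$$N^{p-1}\subset N^p,\qquad y_pN^p\subset N^{p-1}.\tag{8}$$
The first inclusion is clear. For the second, a class on $Y^p$ that vanishes on $Y^{p-1}$ comes from $H_c^*(Y^p\setminus Y^{p-1})$. On this open set $v$ trivializes $F_p/F_{p-1}$, so $y_p$ kills the class. Dualizing proves (8).

The image of $\iota_z$ is spanned by the $[a_1\dots a_n|\phi]$ with $a_1,\dots,a_p\le M_1<a_{p+1},\dots,a_n$ and $\phi\in N^p$. The operator $E_{ab}y^k$ gives a sum over the positions $l$ with $a_l=b$. In each term, $a_l$ is replaced by $a$ and $\phi$ by $y_l^k\phi$. There are three cases.

- If $a$ and $b$ are in the same block, the term is in the image.
- If $a\le M_1<b$, we may assume $l=p+1$ by symmetry, and we use the first inclusion in (8).
- If $b\le M_1<a$, then $k\ge1$. We may assume $l=p$, and we use the second inclusion.

*The generator.* In the basis that defines $z_\nu$, let $W_a$ be spanned by the $u_{j,k}$ with $k\le\#\{b\le a:\eta_b\ge j\}$. Then $W\in\mathcal S^\eta_z$. So $\mathrm{pr}_\eta^{-1}(W)\subset\mathcal B_z^\eta$ is a product of full flag varieties, of dimension $\sum_a\binom{\eta_a}2$. Its fundamental class is sign-isotypic and nonzero in $H_*(\mathcal B)$. The only elements of $\Lambda^nU$ of weight $\eta$ and this degree are the multiples of $f_\eta$. ∎

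### 3.3. Proof of Theorem A

Take $r$ blocks of size $n$. Let $z_i\in\mathcal X_M$ have $v_i$ in position $M_i$ and zero vectors elsewhere. By Proposition 5, $z_i$ realizes $\eta[i]$.

For each $m$ there is an $\alpha\in\{0,1\}^M$ with block sums $m$, and then $\epsilon_\alpha=1$. So $H_*(\mathcal B^{p_i}_{x,v_i})$ embeds in $P$. Equivalently, $H^*(\mathcal B)\to H^*(\mathcal B^{p_i}_{x,v_i})$ is onto. Thus $T_z^m$ is the quotient of $H^*(\mathcal B)$ by the sum of the kernels, and
$$(T_z^m)^*=\bigcap_iH_*(\mathcal B^{p_i}_{x,v_i})\subset P.$$
By Lemma 2, for every $\alpha$ with block sums $m$,
$$\epsilon_\alpha(T_z^m)^*=\bigcap_i(D_{\eta[i]})_\alpha=(D_{\eta(\mu)})_\alpha.\tag{9}$$
By (7), the graded multiplicity of $V_\lambda$ in $T^m_z$ is the coefficient of $s_{\lambda'}$ in $\chi_{\eta(\mu)}$. Proposition 3 finishes the proof. ∎

## 4. A geometric Demazure operator

To handle several vectors at once, we show that moving a vector one step acts on homology as a Demazure operator.

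**Proposition 6.** *Let $z=(x,v_1,\dots,v_{M-1})$ realize $\eta$. Suppose that $a\le M-2$ satisfies*
$$\eta_a>\eta_{a+1},\qquad v_{a+1}=0,\qquad xv_a\in\{0,v_1,\dots,v_{a-1}\}.$$
*Then the point $z'$ obtained by exchanging $v_a$ and $v_{a+1}$ realizes $s_a\eta$.*

*Proof.* The variety $\mathcal B^\alpha_{z'}$ contains $\mathcal B_z^\alpha$. It depends only on the composition $\beta$ obtained by merging $\alpha_a$ and $\alpha_{a+1}$, and $S_\beta$ acts on its homology. So the image of $\iota_{z'}$ is $\mathfrak s_a$-stable and contains $D_\eta$. By (D1) it contains $D_{s_a\eta}$. It therefore suffices to prove the identity of ungraded characters
$$\operatorname{ch}H(z')=\pi_a\operatorname{ch}H(z).\tag{10}$$

*Step 1: reformulation.* Fix $\beta$, with merged part $d$. For $0\le j\le d$, let $\alpha^j$ split this part as $(j,d-j)$. Put $\epsilon_j=\epsilon_{\alpha^j}$ and $Y^j=\mathcal B_z^{\alpha^j}$. Terms with index $-1$ are zero. Then $Y^0\subset\dots\subset Y^d$, and $Y^d=\mathcal B_{z'}^{\alpha^j}$ for every $j$.

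Fix $j\ge d/2$ and put $i=d-j-1$. Let $\theta\in\mathbb KS_d$ be the central idempotent of the partition with columns $j,d-j$. It annihilates any antisymmetrizer on $j+1$ letters, so $\theta\epsilon_i=0$.

The operator $\pi_a$ sends $\xi_a^j\xi_{a+1}^{d-j}$ to $s_{(j,d-j)}(\xi_a,\xi_{a+1})$, and sends $\xi_a^i\xi_{a+1}^{d-i}$ to the negative of this. So by Young's rule, (10) is equivalent to the equalities
$$\dim\theta\epsilon_jH_*(Y^d)=\dim\epsilon_jH_*(Y^j)-\dim\epsilon_iH_*(Y^i).\tag{11}$$

We will use that
$$\epsilon_j:\ \epsilon_iP\to\epsilon_jP\quad\text{is injective}.\tag{12}$$
Indeed, on weight spaces of $\Lambda^nU$ this map is a nonzero multiple of $E_{a,a+1}^{\,j-i}$. It goes from $\mathfrak{sl}_2$-weight $-k-2$ to weight $k=2j-d\ge0$, and so is injective.

*Step 2: a sequence of complexes.* Let $Z=\mathrm{pr}_\beta(Y^d)$, and put $\mathcal F^l=R\mathrm{pr}_{\beta*}\mathbb K_{Y^l}$ on $Z$. Consider
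$$\theta\epsilon_j\mathcal F^d\xrightarrow{\ \mathrm{res}\ }\epsilon_j\mathcal F^j\xrightarrow{\ \epsilon_i\circ\,\mathrm{res}\ }\epsilon_i\mathcal F^i.\tag{13}$$
The composite is zero, by (Sp1) and $\epsilon_i\theta=0$. We claim that (13) is short exact on the cohomology of every stalk.

At $W\in Z$, let $\bar x,\bar v$ be induced by $x,v_a$ on the merged $d$-dimensional subquotient. The hypothesis on $xv_a$ gives $\bar x\bar v=0$. The other subquotients contribute a common tensor factor, which we omit. Put
$$N_l=\epsilon_lH_*(\mathcal B^l_{\bar x,\bar v}),\qquad Q_l=\epsilon_lH_*(\mathcal B_{\bar x}),\qquad N=\bigoplus N_l,\qquad Q=\bigoplus Q_l.$$
The dual of the stalk sequence is
$$0\to N_i\xrightarrow{\ \epsilon_j\ }N_j\xrightarrow{\ \theta\ }\theta Q_j\to0.\tag{14}$$

If $\bar x^2\ne0$, all terms vanish by (6). If $d=0$, exactness is trivial. Otherwise let $s$ be the rank of $\bar x$, and apply Proposition 5 in dimension $d$ with $M=2$.

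- A vector in $\operatorname{im}\bar x$ imposes no condition in (6), and some such vector has type $(1^s;1^{d-s})$. So $Q\cong D_{(s,d-s)}$. If $\bar v\in\operatorname{im}\bar x$, then $N=Q$.
- If $\bar v\notin\operatorname{im}\bar x$, then $(\bar x,\bar v)$ has type $(1^{d-s};1^s)$. So $N\cong D_{(d-s,s)}$.

In both cases $N\subset Q\subset\Lambda^dU$, and (D1) gives
$$Q=\sum_kE_{21}^kN,\qquad\operatorname{ch}Q=\pi_1\operatorname{ch}N.$$
The first map in (14) is injective by (12). The second is onto, because $Q_j=N_j+E_{21}Q_{j+1}$ and $\theta$ kills $E_{21}Q_{j+1}$. The character identity gives $\dim\theta Q_j=\dim N_j-\dim N_i$. So (14) is exact, which proves the claim.

*Step 3: global cohomology.* Since the composite in (13) is zero, the second arrow factors through the cone of the first. By Step 2, the resulting map from the cone is an isomorphism on stalks. So (13) extends to a distinguished triangle, and we get a long exact sequence
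$$\cdots\to\epsilon_iH_k(Y^i)\to\epsilon_jH_k(Y^j)\to\theta\epsilon_jH_k(Y^d)\to\epsilon_iH_{k-1}(Y^i)\to\cdots.$$
The map $\epsilon_iH_k(Y^i)\to\epsilon_jH_k(Y^j)$ is injective for every $k$, by (12) and the injectivity of $\iota_z$. This proves (11). ∎

## 5. Proof of Theorem B

**(a) ⇒ (b).** Take $r$ blocks of size $n$. Let $\eta=\eta(\mu)$ and $z_\mu=(x,v_1,\dots,v_{r-1})$. Put
$$v=v_{r-1},\qquad d_i=\mu_1^{\le i},\qquad d=d_{r-1}.$$
Let $a_1<\dots<a_d$ be the positions of the nonzero entries of $\eta$ in the first $r-1$ blocks. Being telescopic means that $\eta_{a_1}\le\dots\le\eta_{a_d}$. It follows that $\mu_j^{\le i}=\max(0,\mu_j^{\le r-1}-d+d_i)$, and so
$$v_i=x^{d-d_i}v,\qquad x^dv=0.\tag{15}$$

For $\mathbf b=(b_1<\dots<b_d)$ in $[1,M_{r-1}]$, let $z_{\mathbf b}\in\mathcal X_M$ have $x^{d-k}v$ in position $b_k$ and zero vectors elsewhere. Let $\eta_{\mathbf b}$ be obtained from $\eta$ by moving the entry in position $a_k$ to position $b_k$, for every $k$.

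First take $\mathbf b=(1,\dots,d)$. Then all the conditions on vectors in (6) follow from $v\in W_d$. Also, $\eta_{\mathbf b}$ is weakly increasing on $(0,d]$ and on $(d,M]$. So $z_{\mathbf b}$ realizes $\eta_{\mathbf b}$ by Proposition 5. If $d=0$, use the blocks $(0,1]$ and $(1,M]$ here.

Now increase $b_d$ one step at a time until it equals $a_d$. Then do the same for $b_{d-1}$, and so on. Proposition 6 applies at every step. Hence $z_{\mathbf a}$ realizes $\eta$.

Let $z^\flat\in\mathcal X_M$ have $v_i$ in position $M_i$ and zero vectors elsewhere. If $a_k$ lies in block $i$, then $a_k=M_i-(d_i-k)$. So by (15), $z^\flat$ and $z_{\mathbf a}$ have the same varieties (6). Thus $z^\flat$ realizes $\eta$.

For $\alpha\in\{0,1\}^M$ with block sums $m$, we have $\mathcal B^\alpha_{z^\flat}=\mathcal B^m_{z_\mu}$ and $\epsilon_\alpha=1$. So $H_*(\mathcal B^m_{z_\mu})$ embeds in $P$ with image $(D_\eta)_\alpha$. By (9), this image is $(T^m_{z_\mu})^*$. This proves (b).

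**(b) ⇒ (c).** Combine Theorem A with Lemma 4.

**(c) ⇒ (d).** Take $z=z_\mu$. The sheaf $\mathcal H^0(\mathrm{IC}_\lambda)$ is nonzero at every point of $\overline X_\lambda$, so (1) gives (d).

**(d) ⇒ (a).** By Proposition 3, the point $z=(x,v_1,\dots,v_{r-1})$ satisfies
$$z\in\overline X_\lambda\iff\lambda\ge\mu.$$
Put $C_i=\sum_{j\le i}\mathbb k[x]v_j$, $C=C_{r-1}$ and $d=\mu_1^{\le r-1}$.

The $r$-partition $((d);\emptyset;\dots;\emptyset;(n-d))$ dominates $\mu$. Hence $\dim C\le d$.

Next let $\lambda$ have as first component the Jordan type of $C$, as last component that of $V/C$, and all other components empty. Then $z\in\overline X_\lambda$, so $\lambda\ge\mu$, and therefore $\lambda_1^{(1)}\ge d$.

It follows that $C=\mathbb k[x]v$ is cyclic of dimension $d$. Its submodule $C_i$ is generated by $x^{d-\dim C_i}v$. Let $\nu$ be the type of $(x,v)$, so that $\nu^{(1)}$ has $d$ columns. List these columns in increasing order, and distribute them consecutively among $\kappa^{(1)},\dots,\kappa^{(r-1)}$, giving $\dim C_i/C_{i-1}$ of them to $\kappa^{(i)}$. Put $\kappa^{(r)}=\nu^{(2)}$.

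Then $\kappa$ is telescopic. By (15), a conjugate of $z_\kappa$ has the same $x$ and the same submodules $C_i$ as $z$. Membership in $\overline X_\lambda$ depends only on these data. By the implications already proved, $z\in\overline X_\lambda$ if and only if $\lambda\ge\kappa$. Hence $\mu=\kappa$, which is telescopic.

**Parity and Frobenius.** Under (b), $H^*(\mathcal B_z^m)$ is a quotient of $H^*(\mathcal B)$ for every $z$ in the orbit of $z_\mu$. So it is even, and for rational $z$ Frobenius acts in degree $2k$ by $q^k$.

The Frobenius structure that Lemma 4 induces on the simple complex $\mathrm{IC}_\lambda$ differs from the natural one by a scalar. Comparing them on the constants in $\mathcal H^0$ shows that this scalar is $q^{n(\lambda)}$. The last assertions of the theorem follow. ∎

## 6. A remark on the orthogonality relations

We avoided [S3, Theorem 5.5] because, with the definitions of [S3, 2.7 and (2.11.1)], it fails as stated. Take $n=2$, $r=3$, $\lambda=(1;\emptyset;1)$, $\mu=(1;1;\emptyset)$ and $Q=q^3$. The left side of [S3, (5.5.1)] is $2Q^2(Q+1)$, as one can compute from the matrices in [S3, 7.3].

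Up to sign, the right side is $Q^{-1}$ times the number of $\mathbb F_Q$-points $(x,v_1,v_2,L,L_1,L_2)$ such that $x$ is nilpotent, $L,L_1,L_2$ are lines, $L_1\ne L_2$, $xL=xL_1=0$ and $v_i\in L\cap L_i$. There are $Q(Q+1)$ pairs $(L_1,L_2)$. For each pair, the cases $L=L_1$, $L=L_2$ and all other $L$ contribute $Q^2$, $Q$ and $Q-1$ respectively. So the right side is $\pm(Q+1)(Q^2+2Q-1)$, which differs from the left side.

The statements about $K^-$ in the special cases of [S3] quoted in §1 are nevertheless true, by Theorem B.
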